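# Deterministic Load Balancing at the Speed of the Idealized Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast indivisible tokens can be balanced on an arbitrary connected graph without random bits. The benchmark is the idealized process with divisible load. In the time that process needs, the known deterministic algorithms guarantee a discrepancy proportional to the degree, and the best published bound for randomized rounding is 3.

We give a deterministic algorithm that reaches *perfect* balance on every $n$-node graph in $O(\tau+\log^9 n)$ steps, where $\tau$ is the balancing time of idealized diffusion. In every step, the flow on every edge is within two tokens of the idealized flow.

We also give a much simpler algorithm for balancing circuits. It uses one toggling bit per edge and no knowledge of the graph, and it never increases the maximum load or decreases the minimum load. With $d$ matchings it reaches discrepancy 2 within a constant factor of the idealized time, plus $O(d^2\log n)$ rounds.

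## 1 Introduction

In neighborhood load balancing, the nodes of a graph repeatedly pass load to their neighbors in order to reduce the *discrepancy*, the gap between the largest and the smallest load. With divisible load the standard protocols are linear, and their speed is that of a Markov chain. With indivisible tokens they must round. How much is lost by rounding is the central question of the area [19, 21], and it was recently restated in [4].

Friedrich, Gairing and Sauerwald [12] asked whether randomness is needed to make this loss small. Their quasirandom algorithm achieves constant discrepancy in the idealized time on tori of fixed dimension, and they left other topologies open.

Since then the two sides of the question have moved apart. Randomized rounding on matchings reaches constant discrepancy within the spectral bound on the idealized time [22], and in fact discrepancy 3 on every graph [4]. For deterministic algorithms on graphs of maximum degree $\Delta$, the best guarantee known to us in that time is $O(\Delta)$ [1]. No process can do better than discrepancy 1 in general, and randomized rounding on matchings needs $\Omega(n)$ rounds to get there [18].

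**Our Results.** Let $\tau$ be the time in which the idealized process reduces discrepancy $K$ to 1.

In the *diffusion model* we reach discrepancy at most 1, deterministically and on every graph, within
$$4\tau+O\Big(\frac{\log^4 n\,\log^* n}{\sqrt{1-\lambda}}\Big)=O(\tau+\log^9 n)$$
steps, where $1-\lambda$ is the spectral gap (Theorem 4.1). Thus indivisibility costs nothing in final smoothness, and only a constant factor and an additive polylogarithmic term in time.

The algorithm stays close to diffusion throughout. Each edge carries the idealized flow up to two tokens per step, and each load is within $\Delta+6$ of its idealized value. Some restriction of this kind is what makes the problem nontrivial: routing along a spanning tree balances perfectly, but it can push $\Omega(n)$ tokens over a single edge of an expander. The algorithm uses identifiers, an estimate of the gap, and control messages of logarithmic size. As in [1, 12], nodes need a reserve of $O(\Delta)$ tokens if negative loads are to be excluded.

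For *balancing circuits* none of these resources is needed. Our *trimming algorithm* reaches discrepancy 2 after $O(\tau+\Psi)$ sweeps through the circuit, where $\Psi$ is the local divergence (Theorem 5.1). In the analysis of Rabani, Sinclair and Wanka [21], $\Psi$ bounds the final discrepancy; here it is only a waiting time. With $d$ matchings our bound is $O(d\tau+d^2\log n)$ rounds. This is within a constant factor of the idealized time for bounded $d$, and whenever $\tau\ge d\log n$. Unless the average load is close to an integer, the same algorithm balances perfectly.

The additive terms do matter on well-connected graphs of large degree. For expanders of unbounded degree we obtain polylogarithmic time, but not $O(\log(Kn))$.

**Our Techniques.** The diffusion algorithm first imitates the idealized flow and then computes an exact integral correction. By an entropy estimate, an electrical flow moves each unit of load over an average distance of only $O(\log n/\sqrt{1-\lambda})$. Such a flow can be rounded locally while recreating at most half of the imbalance it removes. We repeat this $O(\log n)$ times. The corrections telescope, so their sum can be delivered in about the time of one diffusion.

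For the trimming algorithm, the difficulty is that a lone surplus token on a deterministic walk may avoid the underloaded nodes for a long time. We therefore keep the surplus in place and let the vacancies move. The cumulative token counts then evolve under an order-preserving map. This lets us trap the real execution between two shifted copies of a perfectly balanced one, and it follows that a vacancy soon visits every node.

**Related Work.** Randomized rounding was analyzed in [13, 22, 4]. Elsässer and Sauerwald [9] used random walks and an estimate of the average to remove the remaining surplus. On the deterministic side, Akbari, Berenbrink and Sauerwald [1] introduced flow imitation, which is our first stage. Berenbrink et al. [5] obtained discrepancy $O(\Delta)$ with simple schemes and showed that stateless ones cannot do better. For the hypercube, special algorithms achieve perfect balance [2, 20].

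Computing a balancing flow before moving the load is an established approach [8], as is second-order acceleration [19]. Our rounding lemma combines Cohen's bit-by-bit flow rounding [6] with the cutting of trails used in distributed degree splitting [15, 11]. Degree splitting with constant error takes $O(\Delta\log n)$ rounds by the algorithm of [17]. The deterministic bounded-message flow algorithms of [14] lose a factor $2^{O(\sqrt{\log n})}$. We avoid both costs by accepting errors and correcting them afterwards.

The $\ell_1$ norm of electrical flows was studied in [16], and bounding gradients by entropy increments is a known method [3]. Toggling balancers come from counting networks [2]. Our comparison argument is modeled on the least action principle for sandpiles [10].

**Organization of the paper.** Section 2 describes the models and both algorithms. Section 3 contains the common estimates. Sections 4 and 5 prove the two theorems, and Section 6 gives lower bounds.

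## 2 Model and algorithms

Let $G=(V,E)$ be connected, with $n\ge3$ nodes and maximum degree $\Delta$. For $x\in\mathbb R^V$ write $\bar x$ for its mean and $\operatorname{disc}(x)=\max_v x_v-\min_v x_v$. The initial load is a vector of $m$ tokens with discrepancy at most $K$, where $K\ge2$ is an integer. Put $k=\lfloor m/n\rfloor$. A load vector is *perfect* if all its entries lie in $\{k,k+1\}$.

Fix an orientation of the edges. Let $(\nabla\varphi)_{(u,v)}=\varphi_u-\varphi_v$, and let $\operatorname{div}=\nabla^{\mathsf T}$ be the net outflow. A flow $f$ changes the load $x$ into $x-\operatorname{div}f$.

**The idealized process.** An *averaging matrix* is a symmetric stochastic matrix whose diagonal entries are at least $1/2$. The idealized process applies averaging matrices $A_1,\dots,A_d$ periodically. One period is a *sweep*, with matrix $M=A_d\cdots A_1$. We consider two cases.

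- In the *diffusion model*, $d=1$ and $M=P=I-\operatorname{div}\nabla/(2\Delta)$. A sweep is a single step, with flow $\nabla\xi/(2\Delta)$ at load $\xi$. We write $\lambda$ for the second largest eigenvalue of $P$.
- In a *balancing circuit*, $A_i$ averages the two ends of every edge of a matching $E_i$, and $\bigcup_iE_i=E$. A sweep takes $d$ rounds.

Let $\tau(K)$ be the least $t$ such that $\operatorname{disc}(M^tx)\le1$ for all real $x$ with $\operatorname{disc}(x)\le K$. We abbreviate $\tau=\tau(K)$ and $\tau_0=\tau(2)\le\tau$. In the diffusion model,
$$\frac1{2(1-\lambda)}\le\tau_0\le\tau=O\Big(\frac{\log(Kn)}{1-\lambda}\Big).\tag{1}$$
The upper bound is standard [21]. The lower bound follows from $\lambda^{\tau_0}\le1/2$.

**The diffusion algorithm.** Nodes have identifiers of $O(\log n)$ bits. They know $n$, $\Delta$, and a number $\gamma\in[(1-\lambda)/2,\,1-\lambda]$. In each step an edge may carry a control message of $O(\log(n+m))$ bits. There are three stages.

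1. *Imitate.* The nodes simulate the idealized process until it is nearly balanced. On each edge, the net number of tokens sent so far is the simulated cumulative flow, rounded to the nearest integer.
2. *Plan.* The tokens rest while the nodes compute an integral flow $g$ that makes the current load perfect.
3. *Deliver.* The flow $g$ is sent at an even pace, at most one token per edge and step.

**The trimming algorithm.** Each edge of each matching $E_i$ is a *balancer*, with one bit that points to one of its ends. The initial bits are arbitrary. At the start of a sweep, each node *submits* some of its tokens and sets the others aside. In round $i$, each balancer of $E_i$ splits the submitted tokens at its two ends as evenly as possible. If their number is odd, the end it points to gets the extra token and the bit flips.

The algorithm runs in epochs $j=0,1,2,\dots$. In epoch $j$ let $W=2^j$, and let the offset $a$ be the next element of the cyclic list $-\frac13,-\frac16,0,\frac16,\frac13$.

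1. *Mix.* For $2W$ sweeps every node submits all its tokens. Node $v$ computes the mean $\mu_v$ of its own loads at the starts of the last $W$ of these sweeps. It sets $\theta_v=\lceil\mu_v+a\rceil$.
2. *Trim.* For $W$ sweeps, node $v$ submits one token if its load is at least $\theta_v$, and none otherwise. A balancer whose ends have different thresholds stays idle.

Matched nodes tell each other only their submitted amounts and their thresholds. If $\theta_v\le0$, a submission may be purely formal. In that case all nodes with this threshold submit 1, and no token moves among them.

## 3 Basic method

Let $\kappa(t)$ be the supremum of $\operatorname{disc}(M^tx)/\operatorname{disc}(x)$ over nonconstant $x$. It is nonincreasing and submultiplicative, and $\kappa(\tau_0)\le1/2$. Hence $\sum_{t\ge0}\kappa(t)\le2\tau_0$. Define
$$Zx=\sum_{s\ge0}(M^sx-\bar x\mathbf 1),\qquad \|x\|_Z=\operatorname{disc}(Zx).$$
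Then
$$Z(I-M)x=(I-M)Zx=x-\bar x\mathbf 1,\qquad\|x\|_Z\le2\tau_0\operatorname{disc}(x).\tag{2}$$

For an averaging matrix $A$ put $D_A(p)=\sum_{u,v}A_{uv}|p_u-p_v|$. For a matching this is the sum of $|p_u-p_v|$ over its edges, and $D_P(p)=\|\nabla p\|_1/\Delta$. The *local divergence* is
$$\Psi=\max_v\ \sum_{s\ge0}\sum_{i=1}^dD_{A_i}\big(\text{row $v$ of }M^sA_d\cdots A_{i+1}\big).$$
Up to normalization, this is the parameter of [21].

**Lemma 3.1.** $\Psi\le3\sqrt{2d\tau_0\ln n}$.

*Proof.* Let $p$ be a probability vector, $A$ an averaging matrix, and $H$ the entropy. The distributions $A_{uv}p_v$ and $A_{uv}(Ap)_u$ on $V\times V$ have relative entropy $H(Ap)-H(p)$. By the triangle inequality, the bound $1-A_{uu}\le A_{uu}$, and Pinsker's inequality,
$$D_A(p)\le\sum_{u,v}A_{uv}\,|p_v-(Ap)_u|\le\sqrt{2\big(H(Ap)-H(p)\big)}.$$

The rows in the definition of $\Psi$ arise from the unit vector $\mathbf 1_v$ by applying $A_d,A_{d-1},\dots,A_1,A_d,\dots$ in turn. Let $S(p)$ be the sum of the first $d\tau_0$ terms when the starting vector is $p$. The entropy increments add up to at most $\ln n$. By Cauchy–Schwarz, $S(p)\le\sigma:=\sqrt{2d\tau_0\ln n}$ for probability vectors. Since $S$ is a seminorm that vanishes on constants, $S(p)\le\sigma\|p-\bar p\mathbf 1\|_1$ for all $p$.

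For $j\ge1$, the $j$-th subsequent block of $d\tau_0$ terms starts from row $v$ of $M^{j\tau_0}$. Testing against vectors in $[-1,1]^V$ shows that this row is within $\ell_1$ distance $2\kappa(j\tau_0)\le2^{1-j}$ of the uniform distribution. The total is therefore at most $\sigma+\sigma\sum_{j\ge1}2^{1-j}=3\sigma$. ∎

In the diffusion model, let $F(b)=\nabla Zb/(2\Delta)$. By (2), $\operatorname{div}F(b)=b-\bar b\mathbf 1$. This is the electrical flow with demands $b-\bar b\mathbf 1$.

**Lemma 3.2.** For all $b\in\mathbb R^V$ and $f\in\mathbb R^E$,
$$\|F(b)\|_1\le\frac\Psi2\|b\|_1,\qquad\|F(b)\|_\infty\le\frac{\tau_0}\Delta\operatorname{disc}(b),\qquad\|F(\operatorname{div}f)\|_\infty\le\Psi\|f\|_\infty.$$
Moreover, the diameter of $G$ is at most $\Psi$.

*Proof.* We have $\|F(\mathbf 1_v)\|_1\le\sum_s\|\nabla P^s\mathbf 1_v\|_1/(2\Delta)\le\Psi/2$, which gives the first bound. The second follows from (2).

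The matrix $\nabla Z\nabla^{\mathsf T}/(2\Delta)$ is symmetric, and by the first bound its columns have $\ell_1$ norm at most $\Psi$. So do its rows, which gives the third bound. Finally, a unit flow from $u$ to $v$ has $\ell_1$ norm at least their distance. ∎

## 4 Analysis in the diffusion model

**Theorem 4.1.** On every connected graph and for every initial load of discrepancy at most $K$, the diffusion algorithm reaches a perfect load within
$$4\tau+O\Big(\frac{\log^4 n\,\log^* n}{\sqrt{1-\lambda}}\Big)=O(\tau+\log^9n)$$
steps. At all times:

(a) the flow on each edge differs from the flow of the idealized process in that step by at most 2;

(b) each load differs from the idealized load by at most $\Delta+6$.

By (b), no load becomes negative if every node starts with at least $\Delta+6$ tokens.

By (1) and Lemma 3.1, the nodes can fix an integer $\psi=\Theta(\log n/\sqrt\gamma)$ with $\psi\ge\Psi$. As $G$ is connected, $1/\gamma$ and $\psi$ are polynomial in $n$. The diameter is at most $\psi$, so the nodes can build a breadth-first tree during the first $O(\psi)$ steps. Sums and maxima then take $O(\psi)$ steps each.

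We measure imbalance by the *excess*
$$\Phi(y)=\sum_vh(y_v),\qquad h(t)=\operatorname{dist}\big(t,[k,k+1]\big).$$
An integral load is perfect exactly when its excess is zero.

### 4.1 Rounding a flow

**Lemma 4.2.** Let $y\in\mathbb Z^V$, and put $C(f)=\Phi(y-\operatorname{div}f)+\eta\|f\|_1$ with $\eta=1/(16\psi)$. Suppose the values of $f$ are multiples of $2^{-p}$, where $1\le p=O(\log n)$. In $O(p^2\psi\log^*n)$ steps the nodes can compute an integral flow $g$ with $\|g-f\|_\infty<1$ and $C(g)\le2C(f)$.

*Proof.* We remove one binary digit at a time. Suppose that all values of the current flow $f$ are multiples of $\delta=2^{-i}$, with $i\ge1$. Call an edge *odd* if its value is an odd multiple of $\delta$.

Each node pairs up its odd edges, leaving at most one unpaired. This partitions the odd edges into open and closed trails. A node $v$ is the end of at most one trail, and it is an end exactly when $(y-\operatorname{div}f)_v$ is an odd multiple of $\delta$.

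*Cutting the trails.* Let $\ell=4p/\eta$. We cut the trails so that each is either a single segment of $O(\ell)$ edges, or consists of segments with between $\ell$ and $4\ell$ edges.

Start from single edges. Suppose that a trail has at least two segments, all of length in $[2^r,2^{r+1})$. Compute a maximal matching of consecutive segments by the Cole–Vishkin algorithm [7], and attach every unmatched segment to a matched neighbor. If one group covers the whole trail, this trail is finished. Otherwise, halve each group of length at least $2^{r+2}$. The new lengths lie in $[2^{r+1},2^{r+2})$.

The trails are edge-disjoint, so they are processed in parallel, and this phase takes $O(2^r\log^*n)$ steps. After $\lceil\log_2\ell\rceil$ phases we are done, in $O(\ell\log^*n)$ steps overall.

*Pushing flow.* Each segment now pushes $\delta$ units along itself, in one of its two directions. Afterwards all values are multiples of $2\delta$.

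Charge to a segment the change of $\eta|f_e|$ on its edges. Also charge to it the change of $h$ that its own push causes at any trail ends it contains. Both $|\cdot|$ and $h$ are affine between consecutive multiples of $2\delta$. Reversing the direction therefore negates the charge. In $O(\ell)$ steps, each segment chooses a direction whose charge is nonpositive.

The only other effects occur at the cuts. Each cut changes one load by at most $2\delta$, and $h$ is 1-Lipschitz. There are at most $\|f\|_1/\delta$ odd edges, and hence at most $\|f\|_1/(\delta\ell)$ cuts. So $C$ increases by at most
$$\frac{2\|f\|_1}\ell\le\frac{2C(f)}{\eta\ell}=\frac{C(f)}{2p}.$$

Over all $p$ digits, $C$ grows by a factor of at most $e^{1/2}<2$. Each edge changes by at most $\sum_{i=1}^p2^{-i}<1$. ∎

### 4.2 Halving the excess

**Lemma 4.3.** Let $y\in\mathbb Z^V$ have sum $m$, and let $1\le\Phi(y)\le2n^2$. In $O(\psi\log^2n\log^*n)$ steps the nodes can compute an integral flow $g$ such that
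$$\Phi(y-\operatorname{div}g)\le\Phi(y)/2\qquad\text{and}\qquad\|g-F(b)\|_\infty\le2$$
for some vector $b$ with sum zero.

*Proof.* *The demands.* Let $c_v$ be the point of $\{k,k+1\}$ nearest to $y_v$, and let $s=\sum_v(y_v-c_v)$. Then $|s|\le\Phi(y)$.

If $s>0$, at least $s$ nodes have $c_v=k$, because $m\le(k+1)n$. Spread $s$ evenly over these nodes. If $s<0$, at least $|s|$ nodes have $c_v=k+1$, because $m\ge kn$. Remove $|s|$ evenly from these nodes. In all cases we turn $c$ into a vector $z\in[k,k+1]^V$ with sum $m$. The vector $b=y-z$ has sum zero, and $\|b\|_1\le2\Phi(y)$.

*The electrical flow.* Put $q=1-\sqrt\gamma$. Starting from $\varphi_{-1}=\varphi_0=0$, the nodes iterate
$$\varphi_{t+1}=(1+q^2)\Big(P\varphi_t+\frac b{2\Delta}\Big)-q^2\varphi_{t-1}.$$
The vector $Zb/(2\Delta)$ is a fixed point, with entries polynomially bounded in $n$.

On the eigenspace of an eigenvalue $\nu$ of $P$, the error follows the recurrence with characteristic polynomial $X^2-(1+q^2)\nu X+q^2$. For $\nu\in[0,\lambda]$ we have $(1+q^2)\nu\le(1+q^2)(1-\gamma)\le2q$, so both roots have modulus $q$. A perturbation is therefore multiplied by at most $(t+1)q^t$ after $t$ iterations. For $\nu=1$ the initial error is zero, and perturbations grow by a factor of at most $t+1$.

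Consequently, $O(\psi)$ iterations with numbers of $O(\log n)$ bits achieve any prescribed inverse-polynomial accuracy. Taking the gradient, we obtain a flow $f$ with values in $2^{-p}\mathbb Z$, where $p=O(\log n)$, such that $\|f-F(b)\|_1\le1/32$.

*Rounding.* Since $y-\operatorname{div}F(b)=z$, we have $\Phi(y-\operatorname{div}f)\le1/16$. By Lemma 3.2, $\|f\|_1\le\Psi\,\Phi(y)+1/32\le2\psi\,\Phi(y)$. Hence
$$C(f)\le\frac1{16}+\frac{\Phi(y)}8\le\frac{\Phi(y)}4.$$
Lemma 4.2 yields $g$ with $\Phi(y-\operatorname{div}g)\le C(g)\le\Phi(y)/2$ and $\|g-F(b)\|_\infty\le1+1/32$. ∎

### 4.3 Analysis of the discrete algorithm

*Proof of Theorem 4.1.* Let $\xi^{(t)}$ be the idealized load.

*Imitate.* The nodes simulate diffusion, rounding every simulated flow to the nearest multiple of $1/N$, where $N=2\Delta\psi$. Call the simulated load $\tilde\xi^{(t)}$. Then $\tilde\xi^{(t)}-\xi^{(t)}=\sum_{s<t}P^s\operatorname{div}\varepsilon_s$ for flows $\varepsilon_s$ with $\|\varepsilon_s\|_\infty\le1/(2N)$. Its entry at $v$ has absolute value at most
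$$\frac1{2N}\sum_s\|\nabla P^s\mathbf 1_v\|_1\le\frac{\Delta\Psi}{2N}\le\frac14.$$

The real cumulative flow is within $1/2$ of the simulated one on each edge. So the real load is within $\Delta/2+1/4$ of $\xi^{(t)}$. In a single step, the real flow is within 1 of the simulated flow, and the simulated flow is within 1 of the idealized flow. This proves (a) and (b) for the first stage.

Every $O(\psi)$ steps, the nodes use the tree to test whether $\operatorname{disc}(\tilde\xi)\le2$. After the first success they end the stage at a common time $t_1$. The test succeeds from time $\tau$ on, so $t_1\le\tau+O(\psi)$.

For $t\ge t_1$ we have $\operatorname{disc}(\xi^{(t)})\le5/2$. As $\Delta\ge2$, all later idealized flows have absolute value at most 1. The real load $y$ at time $t_1$ satisfies $\operatorname{disc}(y)\le\Delta+3$, so $\Phi(y)\le2n^2$.

*Plan.* The nodes apply Lemma 4.3 repeatedly to a stored copy of $y$. The excess is an integer, so after $J=O(\log n)$ applications it is zero. This takes $O(\psi\log^3n\log^*n)$ steps. Let $g$ be the sum of the resulting flows. Then $y^*=y-\operatorname{div}g$ is perfect.

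We now bound $g$. By linearity, $g=F(b)+e$, where $b$ has sum zero and $\|e\|_\infty\le2J$. Taking divergences gives $b=y-y^*-\operatorname{div}e$. Therefore
$$g=F(y-y^*)-F(\operatorname{div}e)+e.$$
Since $\operatorname{disc}(y-y^*)\le\Delta+4\le3\Delta$, Lemma 3.2 gives
$$R:=\|g\|_\infty\le3\tau_0+2J(\Psi+1).$$

*Deliver.* The nodes compute $R$ over the tree. After step $s\in\{1,\dots,R\}$ of this stage, each edge has carried $\lfloor gs/R+1/2\rfloor$ tokens of its planned flow $g$. Thus it carries at most one token per step, and the final load is $y^*$. This proves (a) for all $t\ge t_1$.

During this stage the load is within $\Delta/2$ of a convex combination of $y$ and $y^*$. Both vectors are within $\Delta/2+3$ of $m/n$ at every node, and $\xi^{(t)}$ is within $5/2$ of $m/n$. This proves (b).

The total time is $\tau+3\tau_0+O(\psi\log^3n\log^*n)$, which is the first bound of the theorem. By (1), the last term is $O(\sqrt{\tau_0}\log^4n\log^*n)=O(\tau_0+\log^9n)$. ∎

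## 5 Analysis on balancing circuits

**Theorem 5.1.** Consider any balancing circuit, any initial bits, and any initial load of discrepancy at most $K$. The trimming algorithm has discrepancy at most 2 after $O(\tau+\Psi)$ sweeps, and hence after $O(d\tau+d^2\log n)$ rounds. If the average load is at distance $\beta>0$ from the integers, the load is perfect after $O((\tau+\Psi)/\beta)$ sweeps. From sweep to sweep, the maximum load never increases and the minimum load never decreases.

For bounded $d$ the bound is $O(\tau)$ rounds. Indeed, a row of $M^{\tau_0}$ has at most $2^{d\tau_0}$ nonzero entries, and $\kappa(\tau_0)\le1/2$ forces it to have at least $n/2$. So $\log n=O(d\tau)$.

**Lemma 5.2.** During a sweep, all loads stay between the minimum and the maximum load at its start. In a trimming sweep, a node with load $x_v\ge\theta_v$ ends with $x_v$ or $x_v-1$, and any other node ends with $x_v$ or $x_v+1$.

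*Proof.* The claim is clear for mixing sweeps. In a trimming sweep all submitted amounts stay in $\{0,1\}$, which gives the second statement.

Tokens move only within a class of nodes with a common threshold $\theta$. If any token moves in the class, then it contains a load of at least $\theta$ and a load of at most $\theta-1$. Decreasing loads stay at least $\theta-1$, and increasing loads stay at most $\theta$. ∎

In particular, while the threshold is fixed, each of the conditions $x_v\le\theta_v$ and $x_v\ge\theta_v-1$ persists once it holds.

### 5.1 Cumulative counts

Consider a run of sweeps in which no balancer is idle. Number them from 0, and let $x^{(t)}$ be the load at the start of sweep $t$. Let $u^{(t)}$ be the vector of the total amounts submitted in the first $t$ sweeps.

Suppose a balancer has received $S$ tokens in total during the run. By induction, it has given $\lceil S/2\rceil$ of them to the end it initially pointed to, and $\lfloor S/2\rfloor$ to the other end. Composing these maps over the $d$ rounds gives a map $B:\mathbb Z^V\to\mathbb Z^V$ from total input to total output. It depends only on the bits at the start of the run. Thus
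$$x^{(t)}=X(u^{(t)}),\qquad\text{where }X(u)=x^{(0)}-u+B(u).$$
The map $B$ preserves the coordinatewise order, and $B(u+c\mathbf 1)=B(u)+c\mathbf 1$ for integers $c$.

We can also write $B(u)=Mu+e(u)$, with $e(u)=\sum_iA_d\cdots A_{i+1}\delta_i$. Here $\delta_i$ is the rounding error of round $i$. It vanishes at unmatched nodes, and takes opposite values of size at most $1/2$ at the two ends of each edge of $E_i$. By the definition of $\Psi$, any vectors $u_0,u_1,\dots$ satisfy
$$\Big\|\sum_sM^se(u_s)\Big\|_\infty\le\frac\Psi2,\qquad\text{and in particular}\qquad\|e(u)\|_Z\le\Psi.\tag{3}$$
Applying $Z$ to the definition of $X$ and using (2), we get
$$ZX(u)=Zx^{(0)}-u+\bar u\mathbf 1+Ze(u).\tag{4}$$
It follows that
$$\operatorname{disc}(u)\le\|x^{(0)}\|_Z+\|X(u)\|_Z+\Psi.\tag{5}$$

**Lemma 5.3.** In an epoch with $W\ge\tau$, every estimate satisfies $|\mu_v-m/n|\le(2\tau+\Psi)/W$. The load $x$ at the end of the mixing sweeps satisfies $\|x\|_Z\le2\tau+2\Psi$.

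*Proof.* By Lemma 5.2, the epoch starts with discrepancy at most $K$. While mixing, $u^{(t+1)}=u^{(t)}+X(u^{(t)})=x^{(0)}+B(u^{(t)})$. By (3),
$$u^{(t)}=\sum_{s<t}M^sx^{(0)}+r^{(t)},\qquad\|r^{(t)}\|_\infty\le\Psi/2.$$
We have $\mu=(u^{(2W)}-u^{(W)})/W$ and $\sum_{s\ge\tau}\operatorname{disc}(M^sx^{(0)})\le2\tau_0$. This gives the first claim.

By (4), $Zx^{(t)}$ equals $ZM^tx^{(0)}-r^{(t)}+Ze(u^{(t)})$ up to a constant vector. For $t=2W$, the three terms have discrepancy at most $2\tau_0$, $\Psi$ and $\Psi$. ∎

### 5.2 Comparison with a perfect execution

The next lemma is the key step. It says that during trimming all nodes submit at the same rate, up to an additive error that does not grow with time.

**Lemma 5.4.** Consider a run of trimming sweeps in which all nodes have the same threshold $\theta$. Let $\rho$ be the point of $[0,1]$ nearest to $m/n-\theta+1$, and let $\Gamma=\|x^{(0)}\|_Z+2\tau+\Psi$. Then
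$$|u^{(t)}_v-\rho t|\le2\Gamma\qquad\text{for all $v$ and $t$.}$$

*Proof.* Define $T_\theta(u)_v=u_v+1$ if $X(u)_v\ge\theta$, and $T_\theta(u)_v=u_v$ otherwise. Then $u^{(t)}=T_\theta^t(0)$. For any $u\in\mathbb Z^V$, passing from $X(u)$ to $X(T_\theta(u))$ is a trimming sweep with suitable bits, so Lemma 5.2 applies to it.

*The map $T_\theta$ preserves order.* Let $u\le u'$. If $u_v<u'_v$, then $T_\theta(u)_v\le u_v+1\le T_\theta(u')_v$. If $u_v=u'_v$, then $X(u)_v\le X(u')_v$ because $B$ preserves order, and again $T_\theta(u)_v\le T_\theta(u')_v$. The map $T_\theta$ also commutes with adding integer constants, since $X(u+c\mathbf 1)=X(u)$.

*There is a vector $w$ for which $X(w)$ is perfect.* Iterate $T_{k+1}$ from 0. The loads stay bounded, so by (5) the discrepancy of the counts stays bounded.

If some node had load at least $k+2$ forever, it would submit in every sweep. Every other node would then fail to submit only finitely often. Eventually all loads would be at least $k+1>m/n$, which is impossible.

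If some node had load at most $k-1$ forever, it would never submit, and so eventually no node would submit. Then all loads would be at most $k$ and one would be smaller, contradicting $m\ge kn$.

So every node enters $\{k,k+1\}$, and by Lemma 5.2 it stays there. This gives $w$. We need only its existence, not a bound on the time taken to reach it.

*Comparison.* Shift $w$ so that its minimum is 0, and put $w^{(t)}=T_\theta^t(w)$. By Lemma 5.2 every $X(w^{(t)})$ is perfect. By (2) and (5), $\operatorname{disc}(w^{(t)})\le\Gamma$ for all $t$. In particular $c:=\max_vw_v\le\Gamma$.

In a perfect state exactly $\rho n$ nodes have load at least $\theta$. So the mean of $w^{(t)}$ is $\bar w+\rho t$, and
$$\rho t-\Gamma\le w_v^{(t)}\le\rho t+2\Gamma.$$
Finally, $w-c\mathbf 1\le0\le w$. Applying $T_\theta^t$ gives $w^{(t)}-c\mathbf 1\le u^{(t)}\le w^{(t)}$, and the lemma follows. ∎

**Corollary 5.5.** Let $0<\beta\le1$. Consider an epoch with $W>8(\tau+\Psi)/\beta$ in which all nodes choose the same threshold $\theta$.

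1. If $\theta\ge m/n+\beta$, the epoch ends with maximum load at most $\theta$.
2. If $\theta-1\le m/n-\beta$, the epoch ends with minimum load at least $\theta-1$.

*Proof.* By Lemma 5.3, $\Gamma\le4\tau+3\Psi$, so $2\Gamma<\beta W$.

In the first case $\rho\le1-\beta$, so $u_v^{(W)}<W$ for every $v$. Each node therefore submits nothing in some trimming sweep. Its load is then below $\theta$, and it stays at most $\theta$.

In the second case $\rho\ge\beta$, so $u_v^{(W)}>0$. Each node has load at least $\theta$ at some time, and its load stays at least $\theta-1$. ∎

### 5.3 Analysis of the discrete algorithm

*Proof of Theorem 5.1.* Monotonicity of the extreme loads is Lemma 5.2.

Consider the first five epochs with $W>48(\tau+\Psi)$. They use all five offsets and end after $O(\tau+\Psi)$ sweeps in total. In these epochs every estimate is within $1/24$ of $m/n$.

For at least one $a\in\{\frac16,\frac13\}$, the number $m/n+a$ is at distance at least $1/12$ from the integers. In the corresponding epoch all nodes choose $\theta=\lceil m/n+a\rceil$. Corollary 5.5 with $\beta=1/6$ bounds the maximum load by $\theta<m/n+4/3$.

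Likewise, all nodes choose $\theta=\lceil m/n+a\rceil$ for at least one $a\in\{-\frac16,-\frac13\}$. Then $\theta-1\le m/n-1/6$, and the corollary bounds the minimum load from below by $\theta-1\ge m/n-4/3$.

Both bounds persist. The discrepancy is thus an integer smaller than $8/3$, so it is at most 2. By Lemma 3.1, the number of rounds is
$$O\big(d\tau+d\sqrt{d\tau\log n}\big)=O(d\tau+d^2\log n).$$

Now let $m/n$ be at distance $\beta>0$ from the integers. Take the first epoch with $a=0$ and $W>8(\tau+\Psi)/\beta$. All estimates are within $\beta/4$ of $m/n$, so all nodes choose $\theta=k+1$. Both parts of Corollary 5.5 apply, and the epoch ends with a perfect load. ∎

## 6 Lower bounds

Our first observation extends the hypercube example of [12]. It explains why algorithms that treat every edge separately stop at discrepancy $\Delta$. It covers rounding down [21], and also quasirandom rounding [12] and flow imitation [1] when ties are broken according to the loads.

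**Proposition 6.1.** In the diffusion model, suppose the flow from $u$ to $v$ is a fixed function of the past and present loads, real and idealized, of $u$ and $v$. On every $\Delta$-regular bipartite graph there is an initial load for which the discrepancy is at least $\Delta$ at all times.

*Proof.* Give every left node $\Delta$ more tokens than every right node. By induction, all nodes on one side have the same history, so all edges carry the same flow from left to right. The difference between the two sides changes by multiples of $2\Delta$. It therefore remains an odd multiple of $\Delta$. ∎

Next, for $K\ge(2\Delta+13)^2$, the term $O(\tau)$ in Theorem 4.1 is optimal among algorithms with property (b).

**Proposition 6.2.** Suppose an algorithm stays within $D$ of idealized diffusion at every node, and $K\ge(2D+1)^2$. If it is perfect at step $t$ for every initial load of discrepancy at most $K$, then $t\ge\tau/2$.

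*Proof.* The convex function $x\mapsto\operatorname{disc}(P^tx)$ attains its maximum over $[0,K]^V$ at an integral point. Hence $\kappa(t)\le(2D+1)/K\le K^{-1/2}$, and so $\kappa(2t)\le1/K$. ∎

## 7 Conclusions

On every graph, indivisible tokens can be balanced perfectly and deterministically in the time of idealized diffusion, up to a constant factor and an additive polylogarithmic term. On balancing circuits, toggling balancers and locally chosen thresholds already give discrepancy 2.

Three questions remain open. Can the additive terms be removed on expanders of unbounded degree? Can perfect balance be reached in comparable time, for every average load, by a rule as simple as trimming? Does Theorem 5.1 have an analogue in which matched nodes always average all their tokens and only the odd token is placed by choice?
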